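\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tcN}{\widetilde{\mathcal{N}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bXpp}{\mathbf{X}^{+,\mathrm{reg}}}
\newcommand{\Waff}{W_{\mathrm{aff}}}
\newcommand{\Baff}{\mathbb{B}_{\mathrm{aff}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathsf{C}}
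\newcommand{\sD}{\mathsf{D}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\ExCoh}{\mathsf{ExCoh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\title{The parabolic exotic t-structure via the braid group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $P$ be a parabolic subgroup of a connected reductive group $G$ in very good characteristic, and suppose that the derived subgroup of $G$ is simply connected. Achar, Cooney and Riche proved that the standard and costandard objects defining the \emph{exotic t-structure} on $T^*(G/P)$ lie in its heart. Their proof goes through the affine Grassmannian of the Langlands dual group, modular Koszul duality and mixed Whittaker sheaves. We give a short proof, in the same generality, that uses only coherent sheaves. It consists in translating the objects to $T^*(G/B)$ and applying one element of the braid group.
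\end{abstract}

\noindent\textbf{Keywords.} Exotic t-structure; partial flag varieties; affine braid group; exceptional collection

\smallskip
\noindent\textbf{Mathematics Subject Classification.} 14M15 (primary); 14F08; 20G05 (secondary)

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The exotic t-structure}

Let $G$ be a connected reductive group with a Borel subgroup $B$. In~\cite{Be}, Bezrukavnikov constructed two mutually dual exceptional sets in $\Db\Coh^{G\times\Gm}(T^*(G/B))$, whose members are called \emph{standard} and \emph{costandard} objects. They determine the \emph{exotic t-structure}. The construction only places the standard objects in nonpositive degrees and the costandard objects in nonnegative degrees. That both families lie in the heart is a theorem, and it is the reason why the heart is a highest weight category. In positive characteristic it was proved by Achar--Rider~\cite{ARd} using the affine Grassmannian, and by Mautner--Riche~\cite{MR1} using the affine braid group action of~\cite{Ri,BR}.

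\subsection{The parabolic case}

Achar and Riche~\cite{AR2} defined standard and costandard objects on $T^*(G/P)$ for every parabolic subgroup $P$. The main theorem of Achar--Cooney--Riche~\cite{ACR} says that these too lie in the heart of the t-structure they define. The proof given there starts from the case $P=B$ and from a study of tilting objects for an auxiliary t-structure. It then moves the question to the dual affine Grassmannian by the equivalence of~\cite{ARd,MR2}, and on to an affine flag variety by the Koszul duality of~\cite{AMRW}. There it is settled by a theory of mixed Whittaker sheaves developed for the purpose.

In this paper we prove the theorem (Theorem~\ref{thm:main} below) without any of these ingredients. Apart from the formalism of exceptional sets, we quote two groups of facts, both older than~\cite{ACR}:
\begin{itemize}
\item the adjunctions between the translation functors $\Pi_I$ and $\Pi^I$ relating $T^*(G/B)$ and $T^*(G/P)$, and the values of $\Pi_I$ on standard and costandard objects (\S\ref{ss:translation});
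\item the braid group action on $T^*(G/B)$, and the formulas that produce the standard and costandard objects there from the structure sheaf (\S\ref{ss:braid}).
\end{itemize}
None of these statements involves a t-structure. We do not assume the case $P=B$ of the theorem; it is obtained along the way.

\subsection{Relation with earlier work}

Our method is closest to that of~\cite{MR1}, and the lemmas we use have familiar sources. Lemma~\ref{lem:filtration} is a weak form of a lemma of~\cite[Section~3]{ACR}, and rests on the same adjunction computation. Lemma~\ref{lem:mixed} is the coherent counterpart of the perversity of the convolution of a standard and a costandard sheaf on an affine flag variety (an observation of Mirkovi\'c; see~\cite{AB}). Reasoning of this kind underlies the case $P=B$ in~\cite[Section~3]{MR1}, and also~\cite[Theorem~4.7]{AR1}, on which the last step of~\cite{ACR} depends. Lemma~\ref{lem:shift} is an instance of the principle that a spherical twist acts by a shift on the objects that define it; see~\cite{ST} and~\cite[\S1.6]{BR}, and see~\cite[\S2.3]{Be} and~\cite[Section~9]{AR2} for closely related formulas. We prove all three lemmas. Our contribution is the observation, explained in~\S\ref{ss:strategy}, that together they imply the theorem.

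Parabolic exotic t-structures have also been studied by means of noncommutative resolutions and coherent--constructible equivalences, in characteristic zero or in large characteristic; see~\cite{DK} and the references given there. We make no use of that approach.

\subsection{Contents}

Section~\ref{sec:statement} contains the statement of the theorem and the idea of the argument. Section~\ref{sec:functors} records the facts that we quote and proves the three lemmas. The theorem is deduced in Section~\ref{sec:proof}.

\section{Statement of the main result}
\label{sec:statement}

\subsection{Notation}
\label{ss:notation}

Let $\bk$ be an algebraically closed field, and let $G$ be a connected reductive $\bk$-group with Lie algebra $\fg$. Our hypotheses are those of~\cite{ACR} (where $G$ is written $\dot G$): the characteristic of $\bk$ is zero or a very good prime for $G$, and $G$ has simply connected derived subgroup.

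Fix a maximal torus and a Borel subgroup $T\subset B$, and declare the roots of $B$ to be negative. Let $\bX=X^*(T)$, let $W$ be the Weyl group, and let $S$ be its set of simple reflections. For $s\in S$, with simple root $\alpha_s$, choose $\varsigma_s\in\bX$ with $\la\varsigma_s,\alpha_r^\vee\ra=\delta_{s,r}$ for all $r\in S$.

A subset $I\subset S$ determines a parabolic subgroup $P_I\supset B$, the Lie algebra $\fn_I$ of its unipotent radical, and a subgroup $W_I\subset W$ with longest element $w_I$. We write $2\rho_I$ for the sum of the positive roots of the Levi factor of $P_I$, and put
\begin{gather*}
n_I=\ell(w_I)=\dim(P_I/B),\qquad \varsigma_I=\sum_{s\in I}\varsigma_s,\\
\bXpp_I=\{\lambda\in\bX \mid \la\lambda,\alpha_s^\vee\ra>0 \text{ for all } s\in I\}.
\end{gather*}
Let $\tcN_I=G\times^{P_I}\fn_I\cong T^*(G/P_I)$, with $z\in\Gm$ scaling the fibers by $z^{-2}$, and let
\[
\sD_I=\Db\Coh^{G\times\Gm}(\tcN_I).
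\]
We omit the subscript $I$ when $I=\varnothing$. All functors are derived. If $\cF$ is a complex on a variety over $G/B$ and $\nu\in\bX$, then $\cF(\nu)$ is its tensor product with the pullback of $\cO_{G/B}(\nu)$.

The \emph{twist} $\la 1\ra$ is the tensor product with the tautological character of $\Gm$. It commutes with all the functors below, and we will not need to keep track of it. We therefore write $\cF\sim\cG$ if $\cF\cong\cG\la i\ra$ for some $i\in\Z$, and set
\[
\uHom(\cF,\cG)=\bigoplus_{i\in\Z}\Hom(\cF,\cG\la i\ra).
\]
For a family of objects $(\cF_j)$, we denote by $\lla\cF_j\rra$ the smallest strictly full subcategory that contains $0$ and all the $\cF_j\la i\ra$, and is closed under extensions. It is \emph{not} required to be closed under cohomological shifts.

\subsection{A graded exceptional set}

Let $\Delta_I(\lambda)$ and $\nabla_I(\lambda)$, for $\lambda\in\bXpp_I$, be the standard and costandard objects of $\sD_I$ defined in~\cite[Proposition~9.16]{AR2}, with respect to an order $\leq'$ as in~\cite[\S9.4]{AR2}. By that proposition and~\cite[Corollary~9.18]{AR2}, they form a dual pair of full graded exceptional sets. Thus they have the following properties (see also~\cite[\S2.3]{MR1}).
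\begin{enumerate}
\item[(E1)] Each of the two families, together with its twists, generates the triangulated category~$\sD_I$.
\item[(E2)] The space $\bigoplus_m\uHom(\nabla_I(\lambda),\nabla_I(\mu)[m])$ is zero unless $\mu\leq'\lambda$, and is $\bk\cdot\id$ if $\mu=\lambda$. The objects $\Delta_I(\lambda)$ satisfy the same condition for the opposite order.
\item[(E3)] The space $\uHom(\Delta_I(\lambda),\nabla_I(\mu)[m])$ is $\bk$ if $\lambda=\mu$ and $m=0$, and is zero otherwise.
\end{enumerate}
We will use the following standard consequence.

\begin{lem}
\label{lem:devissage}
Every $\cF\in\sD_I$ belongs to both of the subcategories
\[
\lla\, \nabla_I(\mu)[m] : \uHom(\Delta_I(\mu)[m],\cF)\neq0 \,\rra
\quad\text{and}\quad
\lla\, \Delta_I(\mu)[m] : \uHom(\cF,\nabla_I(\mu)[m])\neq0 \,\rra.
\]
\end{lem}

\begin{proof}
For $\Lambda\subset\bXpp_I$, let $\sD_I(\Lambda)$ be the triangulated subcategory generated by the twists of the $\nabla_I(\mu)$ with $\mu\in\Lambda$. By~(E1), $\cF\in\sD_I(\Lambda)$ for some finite $\Lambda$. We prove the first claim by induction on $|\Lambda|$, the case $\Lambda=\varnothing$ being trivial.

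Let $\lambda\in\Lambda$ be maximal, and put $\Lambda'=\Lambda\smallsetminus\{\lambda\}$. By~(E2) there are no nonzero morphisms from $\sD_I(\Lambda')$ to $\sD_I(\{\lambda\})$. Hence there is a distinguished triangle
\[
\cF'\to\cF\to\cF''\xrightarrow{[1]}
\qquad\text{with $\cF'\in\sD_I(\Lambda')$ and $\cF''\in\sD_I(\{\lambda\})$.}
\]
By~(E2) again, $\cF''$ is a finite direct sum of objects $\nabla_I(\lambda)\la i\ra[m]$. By~(E3) we have $\uHom(\Delta_I(\lambda)[m],\cF)\cong\uHom(\Delta_I(\lambda)[m],\cF'')$, and this is nonzero for each $m$ that occurs in the sum. Also by~(E3), $\uHom(\Delta_I(\mu)[m],\cF')$ is zero for $\mu=\lambda$, and is $\uHom(\Delta_I(\mu)[m],\cF)$ for $\mu\neq\lambda$. So the claim for $\cF'$ implies the claim for $\cF$. The second claim is the first one in the opposite category.
\end{proof}

\subsection{The exotic t-structure}

By~\cite[Proposition~4]{Be}, the subcategories
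\[
\sD_I^{\leq0}=\lla\,\Delta_I(\lambda)[m]:\lambda\in\bXpp_I,\ m\geq0\,\rra,\qquad
\sD_I^{\geq0}=\lla\,\nabla_I(\lambda)[m]:\lambda\in\bXpp_I,\ m\leq0\,\rra
\]
form a bounded t-structure on $\sD_I$. This is the exotic t-structure, and $\ExCoh(\tcN_I)$ denotes its heart. Our goal is a new proof of the following result.

\begin{thm}[{\cite[Theorem~2.2]{ACR}}]
\label{thm:main}
For every $I\subset S$ and every $\lambda\in\bXpp_I$, the heart $\ExCoh(\tcN_I)$ contains $\Delta_I(\lambda)$ and $\nabla_I(\lambda)$.
\end{thm}

As noted in~\cite[Corollary~2.3]{ACR}, it follows formally that $\ExCoh(\tcN_I)$ is a graded highest weight category with these standard and costandard objects.

\subsection{Strategy of proof}
\label{ss:strategy}

Consider the costandard objects. As in~\cite{ACR}, we apply a translation functor $\Pi^I:\sD_I\to\sD$, and the task becomes to show that $\cA=\Pi^I(\nabla_I(\lambda))$ lies in $\sD^{\leq0}$. The object $\cA$ is an iterated extension of costandard objects placed in degrees $0,\dots,n_I$ (Lemma~\ref{lem:filtration}). Even granting the case $I=\varnothing$, this only gives $\cA\in\sD^{\leq n_I}$.

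To gain the missing $n_I$ degrees, we act by the element $T_{w_I}^{-1}$ of the braid group. This functor sends every costandard object into $\sD^{\leq0}$ (Lemma~\ref{lem:mixed}), so it sends $\cA$ into $\sD^{\leq n_I}$. But it also sends $\cA$ to a twist of $\cA[-n_I]$ (Lemma~\ref{lem:shift}). Hence $\cA\in\sD^{\leq0}$. The standard objects are handled in the same way, with $T_{w_I}$ in place of $T_{w_I}^{-1}$.

\section{Translation functors and the braid group action}
\label{sec:functors}

\subsection{Geometric translation functors}
\label{ss:translation}

Put $Y_I=G\times^B\fn_I$. Let $e_I:Y_I\to\tcN$ be the closed embedding, and let $\pi_I:Y_I\to\tcN_I$ be the projection, whose fibers are isomorphic to $P_I/B$. The functors $\Pi_I:\sD\to\sD_I$ and $\Pi^I:\sD_I\to\sD$ of~\cite[\S9.2]{AR2} are
\[
\Pi_I(\cF)=\pi_{I*}e_I^*\bigl(\cF(-\varsigma_I)\bigr),\qquad
\Pi^I(\cG)=(e_{I*}\pi_I^*\cG)(\varsigma_I-2\rho_I)\la-n_I\ra.
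\]
They are adjoint on both sides, up to shift and twist~\cite[Remark~9.5]{AR2}:
\begin{equation}
\label{eq:adj}
\uHom(\cF,\Pi^I\cG)\cong\uHom(\Pi_I\cF[n_I],\cG),\qquad
\uHom(\Pi^I\cG,\cF)\cong\uHom(\cG,\Pi_I\cF[-n_I]).
\end{equation}
For $\nu\in\bXpp_I$ and $w\in W_I$, \cite[Proposition~9.24]{AR2} states that
\begin{equation}
\label{eq:Pi}
\Pi_I\Delta(w\nu)[n_I]\sim\Delta_I(\nu)[\ell(w)],\qquad
\Pi_I\nabla(w\nu)[-n_I]\sim\nabla_I(\nu)[-\ell(w)].
\end{equation}
For the remaining weights, \cite[Corollary~9.21]{AR2} states that
\begin{equation}
\label{eq:Pi0}
\Pi_I\Delta(\mu)=\Pi_I\nabla(\mu)=0\qquad\text{if }\mu\in\bX\smallsetminus W_I\bXpp_I.
\end{equation}

\begin{lem}
\label{lem:filtration}
For $\lambda\in\bXpp_I$ we have
\[
\Pi^I\nabla_I(\lambda)\in\lla\,\nabla(w\lambda)[-\ell(w)]:w\in W_I\,\rra,\qquad
\Pi^I\Delta_I(\lambda)\in\lla\,\Delta(w\lambda)[\ell(w)]:w\in W_I\,\rra.
\]
\end{lem}

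\begin{proof}
By~\eqref{eq:adj} and~\eqref{eq:Pi0}, the spaces $\uHom(\Delta(\mu)[m],\Pi^I\nabla_I(\lambda))$ and $\uHom(\Pi^I\Delta_I(\lambda),\nabla(\mu)[m])$ vanish unless $\mu=w\nu$ with $w\in W_I$ and $\nu\in\bXpp_I$. In that case~\eqref{eq:adj} and~\eqref{eq:Pi} identify them with
\[
\uHom(\Delta_I(\nu)[m+\ell(w)],\nabla_I(\lambda))
\quad\text{and}\quad
\uHom(\Delta_I(\lambda),\nabla_I(\nu)[m-\ell(w)]).
\]
By~(E3), the first vanishes unless $\nu=\lambda$ and $m=-\ell(w)$, and the second unless $\nu=\lambda$ and $m=\ell(w)$. Now apply Lemma~\ref{lem:devissage} in $\sD$.
\end{proof}

\subsection{The braid group action}
\label{ss:braid}

Let $\Waff=W\ltimes\bX$ be the extended affine Weyl group, with length function $\ell$ as in~\cite[\S2.2]{MR1}, and write $t_\lambda$ for the translation by $\lambda$. Every $x\in\Waff$ is the product of an element of length $0$ and $\ell(x)$ simple reflections, which may be finite (that is, in $S$) or affine. The braid group $\Baff$ has generators $T_x$ for $x\in\Waff$, and relations $T_xT_y=T_{xy}$ whenever $\ell(xy)=\ell(x)+\ell(y)$. We write $T_x^{-1}$ for $(T_x)^{-1}$.

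For $s\in S$ we abbreviate the subscript $\{s\}$ to $s$. Then $Y_s$ is a smooth divisor in $\tcN$, and $\pi_s:Y_s\to\tcN_s$ is a $\mathbb{P}^1$-bundle. Let $E_s=Y_s\times_{\tcN_s}Y_s$, and let $Z_s\subset\tcN\times\tcN$ be the reduced union of $E_s$ and the diagonal. The Fourier--Mukai transform with kernel $\cM$ is the functor $\cF\mapsto p_{2*}(\cM\otimes p_1^*\cF)$, and $\cM(\nu,\nu')$ stands for $\cM\otimes(\cO(\nu)\boxtimes\cO(\nu'))$.

By~\cite{Ri,BR}, the group $\Baff$ acts weakly on $\sD$ by triangulated autoequivalences. We follow~\cite[Section~3]{MR1} in taking this to be a right action, which we write $\cF\mapsto\cF\cdot b$; thus $(\cF\cdot b)\cdot b'\cong\cF\cdot bb'$. We need the following two facts about it.
\begin{enumerate}
\item[(B1)] For $s\in S$, the elements $T_s$ and $T_s^{-1}$ act by the transforms with kernels $\cO_{Z_s}\la-1\ra$ and $\cO_{Z_s}(-\varsigma_s,\varsigma_s-\alpha_s)\la-1\ra$ respectively. There are exact sequences
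\begin{gather}
0\to\cO_{E_s}(-\varsigma_s,\varsigma_s-\alpha_s)\to\cO_{Z_s}\to\cO_{\diag}\to0,\label{eq:ses1}\\
0\to\cO_{\diag}\la2\ra\to\cO_{Z_s}(-\varsigma_s,\varsigma_s-\alpha_s)\to\cO_{E_s}(-\varsigma_s,\varsigma_s-\alpha_s)\to0.\label{eq:ses2}
\end{gather}
\item[(B2)] For $\lambda\in\bX$ and $x\in Wt_\lambda$, we have $\cO_{\tcN}\cdot T_x\sim\nabla(\lambda)$ and $\cO_{\tcN}\cdot T_{x^{-1}}^{-1}\sim\Delta(\lambda)$.
\end{enumerate}
For~(B1), see~\cite[Lemma~6.1.1]{Ri} and~\cite[\S3.1]{MR1}. (The latter writes $Z'_s$ for our $Z_s$, and uses $\varsigma_S$ in place of $\varsigma_s$. The sheaves are the same, because $\varsigma_S-\varsigma_s$ is a character of $P_s$ and the two maps $Z_s\to G/P_s$ coincide.) For $x$ minimal in $Wt_\lambda$, (B2) is the description of standard and costandard objects in~\cite[Section~3]{MR1}. It extends to all $x \in Wt_\lambda$ because $\cO_{\tcN}\cdot T_s\sim\cO_{\tcN}$ for $s\in S$~\cite[Lemma~3.1(1)]{MR1}.

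\begin{lem}
\label{lem:mixed}
For all $\lambda\in\bX$ and $y\in\Waff$, we have
\[
\nabla(\lambda)\cdot T_y^{-1}\in\sD^{\leq0}\qquad\text{and}\qquad\Delta(\lambda)\cdot T_y\in\sD^{\geq0}.
\]
\end{lem}

\begin{proof}
We first check that for every simple reflection $s\in\Waff$ and every $\cF\in\sD$,
\begin{equation}
\label{eq:quadratic}
\cF\cdot T_s\in\lla\,\cF\cdot T_s^{-1},\ \cF,\ \cF[1]\,\rra,\qquad
\cF\cdot T_s^{-1}\in\lla\,\cF\cdot T_s,\ \cF,\ \cF[-1]\,\rra.
\end{equation}
If $s\in S$, then~(B1) gives two distinguished triangles with a common term $\cF'$,
\[
\cF'\to\cF\cdot T_s\to\cF\la-1\ra\xrightarrow{[1]},\qquad
\cF\la1\ra\to\cF\cdot T_s^{-1}\to\cF'\xrightarrow{[1]},
\]
and~\eqref{eq:quadratic} follows. Since $\cF$ is arbitrary, the assertion depends only on the conjugacy class of $T_s$ in $\Baff$. For affine $s$, it is therefore enough to recall why $T_s$ is conjugate to some $T_r$ with $r\in S$ (cf.~\cite[\S2.1]{BM}). Write $s=t_\beta s_\beta$ with $\beta$ a root. Since the derived subgroup of $G$ is simply connected, there is $\nu\in\bX$ with $\la\nu,\beta^\vee\ra=1$, and then $s=t_\nu s_\beta t_{-\nu}$. So $sx=xr$ for some $x\in\Waff$ and $r\in S$. Replacing $x$ by $sx$ if necessary, we may assume that $\ell(sx)>\ell(x)$. Then $T_sT_x=T_{sx}=T_xT_r$, as required.

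Now, for $\cF\in\sD$, set
\[
\sC(\cF)=\lla\,\cF\cdot T_z^{-1}[m]:z\in\Waff,\ m\geq0\,\rra.
\]
If $\ell(\omega)=0$, then $\sC(\cF\cdot T_\omega)=\sC(\cF)$. We claim that $\sC(\cF\cdot T_s)\subset\sC(\cF)$ for every simple reflection $s$; that is, $\cF\cdot T_sT_z^{-1}\in\sC(\cF)$ for all $z$. If $\ell(zs)<\ell(z)$, this is clear, as $T_sT_z^{-1}=T_{zs}^{-1}$. Otherwise $T_s^{-1}T_z^{-1}=T_{zs}^{-1}$, and applying $T_z^{-1}$ to the first half of~\eqref{eq:quadratic} gives
\[
\cF\cdot T_sT_z^{-1}\in\lla\,\cF\cdot T_{zs}^{-1},\ \cF\cdot T_z^{-1},\ \cF\cdot T_z^{-1}[1]\,\rra\subset\sC(\cF).
\]
By iteration, $\sC(\cF\cdot T_x)\subset\sC(\cF)$ for all $x\in\Waff$. Using~(B2), we conclude that
\[
\nabla(\lambda)\cdot T_y^{-1}\in\sC(\cO_{\tcN}\cdot T_{t_\lambda})\subset\sC(\cO_{\tcN})=\sD^{\leq0}.
\]

For the second assertion, set $\sC'(\cF)=\lla\,\cF\cdot T_z[m]:z\in\Waff,\ m\leq0\,\rra$. The object $\cF\cdot T_s^{-1}T_z$ is $\cF\cdot T_{sz}$ if $\ell(sz)<\ell(z)$. Otherwise it lies in $\lla\,\cF\cdot T_{sz},\ \cF\cdot T_z,\ \cF\cdot T_z[-1]\,\rra$, by the second half of~\eqref{eq:quadratic}. As before it follows that $\sC'(\cF\cdot T_x^{-1})\subset\sC'(\cF)$ for all $x$, and so $\Delta(\lambda)\cdot T_y\in\sC'(\cO_{\tcN})=\sD^{\geq0}$ by~(B2).
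\end{proof}

\begin{rmk}
For $y=1$, Lemma~\ref{lem:mixed} is the case $I=\varnothing$ of Theorem~\ref{thm:main}.
\end{rmk}

\subsection{Compatibility with translation functors}

\begin{lem}
\label{lem:shift}
For $\cG\in\sD_I$ and $s\in I$, we have $\Pi^I(\cG)\cdot T_s\sim\Pi^I(\cG)[1]$. Consequently,
\[
\Pi^I(\cG)\ \sim\ \Pi^I(\cG)\cdot T_{w_I}^{-1}[n_I]\ \sim\ \Pi^I(\cG)\cdot T_{w_I}[-n_I].
\]
\end{lem}

\begin{proof}
The second assertion follows from the first, since $T_{w_I}$ is a product of $n_I$ elements $T_s$ with $s\in I$. To prove the first, fix $s\in I$, and drop the subscript $s$ from $\alpha_s$, $\varsigma_s$, $Y_s$, $e_s$, $\pi_s$, $E_s$ and $Z_s$.

\emph{Step 1: the form of $\Pi^I(\cG)$.} Let $V=G\times^{P_s}\fn_I$, with its natural maps $a:V\to\tcN_I$ and $b:V\hookrightarrow\tcN_s$. Since $Y_I=V\times_{\tcN_s}Y$, flat base change gives $e_{I*}\pi_I^*\cG\cong e_*\pi^*(b_*a^*\cG)$. The weights $\varsigma_I-2\rho_I$ and $\varsigma-\alpha$ both pair to $-1$ with $\alpha^\vee$. Their difference is thus a character of $P_s$, and the corresponding line bundle on $Y$ is pulled back from $\tcN_s$. Therefore
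\[
\Pi^I(\cG)\cong e_*\cK,\qquad\text{where $\cK=(\pi^*\cH)(\varsigma-\alpha)$ for some $\cH\in\sD_s$.}
\]
By~(B1) and the projection formula, $(e_*\cK)\cdot T_s$ is, up to twist, the image of $\cK$ under the transform whose kernel is the complex $\cM=(e\times\id)^*\cO_Z$ on $Y\times\tcN$.

\emph{Step 2: the kernel $\cM$.} The $B$-module $\fn_\varnothing/\fn_s$ has weight $-\alpha$, so the ideal sheaf of $Y$ in $\tcN$ is a twist of $\cO_{\tcN}(\alpha)$. Up to twists, the cohomology sheaves of $\cM$ are therefore those of the complex
\[
\cO_Z(\alpha,0)\xrightarrow{\ f\ }\cO_Z
\]
in degrees $-1$ and $0$, where $f$ is multiplication by the equation of $Y\times\tcN$. This equation annihilates the first term of~\eqref{eq:ses1} and acts injectively on the third. Hence $\ker f\sim\cO_E(\alpha-\varsigma,\varsigma-\alpha)$.

The cokernel of $f$ is the structure sheaf of the scheme $Z\cap(Y\times\tcN)$, which contains $E$. In fact it equals $E$. Indeed, $Z$ is contained in $\tcN\times_{\fg\times G/P_s}\tcN$, and $Y\times_{\fg\times G/P_s}\tcN=E$ because $Y$ is the scheme-theoretic preimage in $\tcN$ of $\tcN_s\subset\fg\times G/P_s$. So for some $i\in\Z$ there is a distinguished triangle
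\begin{equation}
\label{eq:kernel}
\cO_E(\alpha-\varsigma,\varsigma-\alpha)\la i\ra[1]\to\cM\to\cO_E\xrightarrow{[1]}.
\end{equation}

\emph{Step 3: conclusion.} By flat base change, the transform with kernel $\cO_E(\nu,\nu')$ sends $\cK$ to $\bigl(e_*\pi^*\pi_*(\cK(\nu))\bigr)(\nu')$. The line bundle $\cO_Y(\varsigma-\alpha)$ has degree $-1$ on the fibers of the $\mathbb{P}^1$-bundle $\pi$, so
\[
\pi_*\cK=0,\qquad\text{while}\qquad\pi_*\bigl(\cK(\alpha-\varsigma)\bigr)=\pi_*\pi^*\cH\cong\cH.
\]
Thus the third kernel in~\eqref{eq:kernel} sends $\cK$ to $0$, and the first sends it to $e_*\cK\la i\ra[1]$. We obtain $(e_*\cK)\cdot T_s\sim e_*\cK[1]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $I\subset S$ and $\lambda\in\bXpp_I$. By definition, $\nabla_I(\lambda)\in\sD_I^{\geq0}$ and $\Delta_I(\lambda)\in\sD_I^{\leq0}$. It remains to prove the two opposite bounds.

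\subsection{Costandard objects}

Let $\cA=\Pi^I\nabla_I(\lambda)$. Lemmas~\ref{lem:shift} and~\ref{lem:filtration} give
\[
\cA\ \sim\ \cA\cdot T_{w_I}^{-1}[n_I]\ \in\ \lla\,\nabla(w\lambda)\cdot T_{w_I}^{-1}\,[n_I-\ell(w)]:w\in W_I\,\rra.
\]
Since $\ell(w)\leq n_I$ for $w\in W_I$, Lemma~\ref{lem:mixed} shows that $\cA\in\sD^{\leq0}$. For $\mu\in\bXpp_I$ and $m<0$, formula~\eqref{eq:Pi} with $w=1$ and the adjunction~\eqref{eq:adj} now give
\[
\uHom(\nabla_I(\lambda),\nabla_I(\mu)[m])
\cong\uHom(\nabla_I(\lambda),\Pi_I\nabla(\mu)[m-n_I])
\cong\uHom(\cA,\nabla(\mu)[m])=0,
\]
because $\nabla(\mu)[m]\in\sD^{\geq1}$. The objects $\nabla_I(\mu)[m]$ with $m<0$ generate $\sD_I^{\geq1}$ under twists and extensions. So $\nabla_I(\lambda)$ lies in the left orthogonal of $\sD_I^{\geq1}$, which is $\sD_I^{\leq0}$.

\subsection{Standard objects}

Let $\cB=\Pi^I\Delta_I(\lambda)$. The same three lemmas give
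\[
\cB\ \sim\ \cB\cdot T_{w_I}[-n_I]\ \in\ \lla\,\Delta(w\lambda)\cdot T_{w_I}\,[\ell(w)-n_I]:w\in W_I\,\rra\ \subset\ \sD^{\geq0}.
\]
For $\mu\in\bXpp_I$ and $m>0$, we deduce from~\eqref{eq:Pi} and~\eqref{eq:adj} that
\[
\uHom(\Delta_I(\mu)[m],\Delta_I(\lambda))
\cong\uHom(\Pi_I\Delta(\mu)[m+n_I],\Delta_I(\lambda))
\cong\uHom(\Delta(\mu)[m],\cB)=0.
\]
So $\Delta_I(\lambda)$ lies in the right orthogonal of $\sD_I^{\leq-1}$, which is $\sD_I^{\geq0}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{AMRW}

\bibitem[ACR]{ACR}
P.~N. Achar, N.~Cooney and S.~Riche, \emph{The parabolic exotic t-structure}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Art.~8; arXiv:1805.05624.

\bibitem[AMRW]{AMRW}
P.~N. Achar, S.~Makisumi, S.~Riche and G.~Williamson, \emph{Koszul duality for Kac--Moody groups and characters of tilting modules}, J. Amer. Math. Soc. \textbf{32} (2019), 261--310.

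\bibitem[AR1]{AR1}
P.~N. Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties, II: Koszul duality and formality}, Duke Math. J. \textbf{165} (2016), 161--215.

\bibitem[AR2]{AR2}
P.~N. Achar and S.~Riche, \emph{Reductive groups, the loop Grassmannian, and the Springer resolution}, Invent. Math. \textbf{214} (2018), 289--436; arXiv:1602.04412.

\bibitem[ARd]{ARd}
P.~N. Achar and L.~Rider, \emph{The affine Grassmannian and the Springer resolution in positive characteristic} (with an appendix joint with S.~Riche), Compos. Math. \textbf{152} (2016), 2627--2677.

\bibitem[AB]{AB}
S.~Arkhipov and R.~Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. \textbf{170} (2009), 135--183.

\bibitem[Be]{Be}
R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006), 327--357.

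\bibitem[BM]{BM}
R.~Bezrukavnikov and I.~Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. (2) \textbf{178} (2013), 835--919.

\bibitem[BR]{BR}
R.~Bezrukavnikov and S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{45} (2012), 535--599; arXiv:1101.3702.

\bibitem[DK]{DK}
I.~Dumanski and V.~Krylov, \emph{Noncommutative resolutions of affine Schubert varieties in type A and canonical bases}, preprint (2026), arXiv:2606.15981.

\bibitem[MR1]{MR1}
C.~Mautner and S.~Riche, \emph{On the exotic t-structure in positive characteristic}, Int. Math. Res. Not. IMRN (2016), no.~18, 5727--5774; arXiv:1412.6818.

\bibitem[MR2]{MR2}
C.~Mautner and S.~Riche, \emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture}, J. Eur. Math. Soc. \textbf{20} (2018), 2259--2332.

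\bibitem[Ri]{Ri}
S.~Riche, \emph{Geometric braid group action on derived categories of coherent sheaves} (with an appendix joint with R.~Bezrukavnikov), Represent. Theory \textbf{12} (2008), 131--169.

\bibitem[ST]{ST}
P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
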